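\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers,sort]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LW}{\mathsf{LW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\slo}{\underline{\sigma}}
\newcommand{\shi}{\overline{\sigma}}

\title{Efficiency of the First-Price Auction for Subadditive Autobidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the price of anarchy of simultaneous first-price auctions for autobidders with subadditive valuations. It is $1/3$ when all bidders are value maximizers, and about $0.3247$ when value maximizers and utility maximizers are mixed. This extends the tight bounds $1/2$ and $0.457$ of Deng, Mao, Mirrokni, Zhang and Zuo, which were known up to fractionally subadditive valuations, to all complement-free valuations. More generally, we give the exact price of anarchy with budgets for every range of bidder objectives between value and utility maximization. For budget-constrained utility maximizers it is about $0.4253$, which closes a gap left by Kroll, Sch\"afer and Tsikiridis. The guarantees hold for coarse correlated equilibria and under incomplete information, and they are matched by mixed Nash equilibria with three bidders.
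\end{abstract}

\section{Introduction}

Much of online advertising is bought by automated agents. An advertiser names an objective, a return-on-investment (ROI) target and possibly a budget, and the agent bids in many auctions at once. Some agents are \emph{value maximizers}, who collect as much value as the constraints allow. Others are classical \emph{utility maximizers}. Display advertising is now sold largely through first-price auctions, so one would like to know how much welfare these auctions lose in equilibrium. The usual measure is the price of anarchy (PoA), the worst ratio of equilibrium welfare to optimal welfare.

For additive valuations, Deng, Mao, Mirrokni, Zhang and Zuo~\cite{DMMZZ} proved that the PoA is $1/2$ with value maximizers alone, and $\min_t \frac{1+t\ln t}{2-t+t\ln t}\approx 0.457$ with both kinds of bidders. Colini-Baldeschi et al.~\cite{CKKLST} showed that these constants survive budgets, coarse correlated equilibria, and fractionally subadditive (XOS) valuations. The constants are tight, so a stronger theorem has to cover more bidders.

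The natural next class consists of all \emph{subadditive} valuations, for which two sets of impressions are never worth more together than apart. Here the item-by-item arguments of~\cite{DMMZZ,CKKLST} are unavailable. The only result under spending constraints that we know of is due to Kroll, Sch\"afer and Tsikiridis~\cite{KST}. It concerns budget-constrained utility maximizers, and places the PoA between $1/3$ and $0.457$. This paper asks for \emph{the exact PoA of the first-price auction with subadditive autobidders}.

\subsection{Our Results}

We answer the question in the hybrid model of~\cite{CKKLST}. Each bidder maximizes value minus $\sigma$ times payment, for some sensitivity $\sigma\in[0,1]$, under an ROI constraint and a budget. Theorem~\ref{thm:main} gives the exact PoA for every interval $[\slo,\shi]$ of sensitivities. Table~\ref{tab:results} lists the main cases. In the mixed world of~\cite{DMMZZ} the answer is
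\[
 \inf_{0<t<1}\frac{g(t)+t(1-t)^3}{2g(t)+(1+3t)(1-t)^3}\approx 0.3247,
 \qquad\text{where } g(t)=1-t+t\ln t .
\]

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
Bidders & XOS & Subadditive\\
\hline\hline
Full autobidding & $1/2$~\cite{DMMZZ,CKKLST} & $\mathbf{1/3}$\\ \hline
Mixed autobidding & $\approx 0.457$~\cite{DMMZZ,CKKLST} & $\approx\mathbf{0.3247}$\\ \hline
Utility maximizers with budgets & $\approx 0.457$~\cite{CKKLST} & $\approx\mathbf{0.4253}$ (was in $[1/3,\,0.457]$~\cite{KST})\\ \hline
Utility maximizers without budgets & $1-1/e$~\cite{ST,CKST} & $1/2$~\cite{FFGL,CKST}\\ \hline
\end{tabular}
\caption{The PoA of simultaneous first-price auctions over coarse correlated equilibria. Bold entries are proved here. The first two rows are the same with and without budgets.}
\label{tab:results}
\end{table}

Our guarantees also hold under incomplete information (Theorem~\ref{thm:bayes}). In that setting the same method gives the constant $0.457$ for XOS valuations, which contains the guarantee of~\cite{DMMZZ} as a special case.

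The main tool is a family of deviations. A bidder imagines $k$ independent copies of the prices she faces, and lets the copies compete for each item in an optimal procurement auction. The copies split her target bundle among themselves, so an average copy receives a $1/k$ share of its value. A family of covering valuations shows that this tradeoff between value and payment cannot be improved.

One case is not settled here. When $\slo\ge 1/2$ our hard instances use a budget, so for budget-free bidders in that range we obtain a guarantee but not the exact PoA.

\subsection{Related Works}

For utility maximizers without budgets, Syrgkanis and Tardos~\cite{ST} proved the guarantee $1-1/e$ for XOS valuations, and Feldman, Fu, Gravin and Lucier~\cite{FFGL} proved $1/2$ for subadditive valuations. Christodoulou, Kov\'acs, Sgouritsa and Tang~\cite{CKST} showed that both are tight. For a single item with independent values, Jin and Lu~\cite{JL} found the exact bound $1-1/e^2$.

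The study of the PoA under autobidding began with Aggarwal, Badanidiyuru and Mehta~\cite{ABM}. Liaw, Mehta and Perlroth~\cite{LMP} treated pure equilibria of the first-price auction. The works closest to ours are~\cite{DMMZZ,CKKLST,KST}, discussed above. The last two report the reciprocal of our ratio. In their convention, we replace the interval $[2.188,3]$ of~\cite{KST} by the exact value $2.351\ldots$

Several ingredients have earlier sources. Bidding one sample of the prices is the idea of~\cite{FFGL}, and is essentially our case $k=2$. Covering a bundle by several identically distributed random sets also appears in work on subadditive prophet inequalities~\cite{CC,MNPSSS}. The convexification in Lemma~\ref{lem:iron} is Myerson's ironing~\cite{Myerson}. The function $g$, and the use of one bidder's ROI slack to block another bidder, come from~\cite{DMMZZ}. Our blocks in Section~\ref{sec:hard} are a version of the AND--OR game of Hassidim, Kaplan, Mansour and Nisan~\cite{HKMN}, which also underlies the subadditive example of~\cite{CKST}.

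\section{Preliminaries}

\paragraph{Auctions and valuations.}
There are $n$ bidders and $m$ items. Bidder $i$ bids $b_{i,j}\ge0$ on each item $j$. Each item goes to a highest bidder, who pays her bid. The valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ is monotone and subadditive: $v_i(\emptyset)=0$ and $v_i(S)\le v_i(S\cup T)\le v_i(S)+v_i(T)$. Our guarantees hold for every tie-breaking rule. The hard instances follow~\cite{DMMZZ}: ties favor the larger stand-alone value $v_i(\{j\})$, and then the smaller index.

\paragraph{Objectives and constraints.}
Bids may be random. Let $V_i$ and $P_i$ be the expected value and expected payment of bidder $i$. She has a sensitivity $\sigma_i\in[0,1]$ and a budget $B_i\in(0,\infty]$, and her problem is
\[
 \text{maximize}\quad V_i-\sigma_iP_i\qquad\text{subject to}\quad P_i\le V_i\ \text{ and }\ P_i\le B_i .
\]
A strategy meeting both constraints is \emph{feasible}. Value maximizers have $\sigma_i=0$. Utility maximizers have $\sigma_i=1$, and for them the ROI constraint $P_i\le V_i$ is redundant. The model of~\cite{DMMZZ} has additive valuations, $\sigma_i\in\{0,1\}$ and $B_i=\infty$.

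\paragraph{Equilibria and the price of anarchy.}
An \emph{equilibrium} means a coarse correlated equilibrium. This is a distribution over bid profiles that is feasible for every bidder, and in which no bidder gains from a feasible randomized strategy drawn independently of the other bids. A mixed Nash equilibrium is an equilibrium with independent bids. As in~\cite{KST}, we compare the liquid welfare~\cite{DP} with the best randomized allocation $(S_1,\dots,S_n)$:
\[
 \LW=\sum_i\min\{V_i,B_i\},\qquad \OPT=\max\sum_i\min\{\bE[v_i(S_i)],B_i\}.
\]
Without budgets these are the usual welfare and its optimum. The PoA of a class of instances is the infimum of $\LW/\OPT$ over its instances with $\OPT>0$ and their equilibria. Given an equilibrium, we write $r_j=\bE[\max_i b_{i,j}]$ and $r(S)=\sum_{j\in S}r_j$. Thus $r([m])=\sum_iP_i<\infty$.

\section{PoA in a Full Autobidding World}

We begin with value maximizers, where the main idea is easiest to see.

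\begin{theorem}\label{thm:value}
For value maximizers with subadditive valuations and no budgets, the PoA is $1/3$.
\end{theorem}

We first describe the deviations. Fix an equilibrium and a bidder $i$. Let $p_j=\max_{i'\ne i}b_{i',j}$ be the price of item $j$, so that $\bE[p_j]\le r_j$, and let $F_j(x)=\Pr[p_j<x]$. Fix $\delta>0$ such that no positive multiple of $\delta$ is an atom of any $p_j$. This excludes only countably many $\delta$. A bid $x$ that is a multiple of $\delta$ then costs exactly $xF_j(x)$ in expectation. Let $\hat p_j\le p_j+\delta$ be the least multiple of $\delta$ strictly above $p_j$.

A \emph{ladder} for item $j$ is a finite or infinite sequence $0=x_{j,0}<x_{j,1}<\cdots$ of multiples of $\delta$ with $\sup_aF_j(x_{j,a})=1$. The \emph{rank} of $p_j$ is the least $a\ge 1$ with $p_j<x_{j,a}$.

Fix a bundle $S$, a ladder for each $j\in S$, and an integer $k\ge2$. Take independent copies $p^1,\dots,p^k$ of the whole price vector, with ranks $\rk_j^1,\dots,\rk_j^k$. \emph{Award} each $j\in S$ to the copy of least rank, breaking ties toward the smallest index. Put
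\[
 a_j^l=\min_{l'\ne l}\big(\rk_j^{l'}-\one[l'<l]\big).
\]
Copy $l$ is awarded $j$ if and only if $\rk_j^l\le a_j^l$. Define \emph{strategy $l$} as follows: sample the copies $l'\ne l$, bid $x_{j,a_j^l}$ on each $j\in S$, and bid $0$ elsewhere.

\begin{lemma}\label{lem:cover}
The expected values of strategies $1,\dots,k$ sum to at least $v_i(S)$. The expected payment of strategy $l$ on item $j\in S$ is $\bE\big[x_{j,a_j^l}\one[\rk_j^l\le a_j^l]\big]$.
\end{lemma}
\begin{proof}
Strategy $l$ does not use $p^l$, so we may let $p^l$ be the true price vector. The bidder then wins every item awarded to copy $l$. Almost surely, any other item she wins has bid $0$. The awarded sets partition $S$, so their values sum to at least $v_i(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
We start with a hard instance. Fix $\eps\in(0,1)$. The items are $0$, $z$, and a set $G$ of $N\ge1+\eps^{-2}$ further items. The valuations are
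\begin{gather*}
 v_1(T)=(1-\eps)\one[0\in T],\qquad v_3(T)=\eps\one[z\in T],\\
 v_2(T)=\eps\one[0\in T]+(1-\eps)\big(\one[T\cap G\ne\emptyset]+\one[G\subseteq T]\big).
\end{gather*}
All three are subadditive. Bidders $2$ and $3$ bid $1$ on item $0$, and bidder $3$ bids $\eps$ on a uniformly random item of $G$. All other bids are $0$. Then $V_1=0$, $V_2=P_2=1$ and $V_3=P_3=\eps$.

Bidder $3$ has her largest possible value. Bidder $1$ cannot win item $0$ without paying more than it is worth. Suppose bidder $2$ bids at least $\eps$ on exactly $d$ items of $G$. She wins all of $G$ with probability at most $d/N$, and pays at least $d\eps(1-1/N)$ there in expectation. Item $0$ contributes at most $0$ to $V_2-\eps P_2$. So every deviation has
\[
 V_2-\eps P_2\le 1-\eps+\frac dN-\frac{\eps^2d(N-1)}N\le1-\eps,
\]
and $P_2\le V_2$ forces $V_2\le1$. The profile is therefore a mixed Nash equilibrium. Its welfare is $1+\eps$, while $\OPT\ge3(1-\eps)$. Hence the PoA is at most $1/3$.

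For the guarantee, fix an equilibrium, an optimal deterministic allocation $(S_i)_i$, and a bidder $i$. Put $O=v_i(S_i)$ and $R=r(S_i)+m\delta$. Apply Lemma~\ref{lem:cover} to $S_i$ with the ladders $x_{j,a}=a\delta$. The copy that is awarded $j$ pays at most the second smallest of $\hat p_j^1,\dots,\hat p_j^k$, which is at most $\sum_l\hat p_j^l/(k-1)$. So a uniformly random one of the $k$ strategies has value at least $O/k$ and payment at most $R/(k-1)$.

If $O>R$, take $k=\lceil O/(O-R)\rceil$. Then $k\ge2$ and $R/(k-1)\le O/k$, so the deviation is feasible. Also $k\le 2O/(O-R)$, so $V_i\ge O/k\ge(O-R)/2$. Thus $O\le 2V_i+R$ in all cases. Letting $\delta\to0$ and summing over $i$ gives $\OPT\le2\sum_iV_i+\sum_iP_i\le3\,\LW$.
\end{proof}

\section{PoA in a Mixed Autobidding World}

We now allow budgets and arbitrary sensitivities. For $0\le t\le 1$ let
\begin{equation}\label{eq:g}
 g(t)=1-t+t\ln t=\int_t^1\Big(1-\frac tq\Big)\,\mathrm dq=\sum_{a\ge2}\frac{(1-t)^a}{a(a-1)}\ \ge\ \frac{(1-t)^2}2 ,
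\end{equation}
with $g(0)=1$. Given $0\le\slo\le\shi\le1$, define
\begin{gather*}
 \beta=\max\{1,\,2-2\slo\},\qquad
 c_k=\sup_{0<t<1}\frac{\shi\,(1+(k-\beta)t)(1-t)^k}{g(t)+\shi\, t(1-t)^k}\quad(k=2,3),\\
 c=\max\{1,c_2,c_3\},\qquad \rho=\beta+c .
\end{gather*}

\begin{theorem}\label{thm:main}
For bidders with subadditive valuations, arbitrary budgets and sensitivities in $[\slo,\shi]$, the PoA is exactly $1/\rho$. This value is approached by mixed Nash equilibria with three bidders whose sensitivities lie in $\{\slo,\shi\}$. If $\slo<1/2$, these instances have no budgets.
\end{theorem}

By Lemma~\ref{lem:c} in the appendix, $c_2$ can be dropped when $\beta=2$, and $c_3$ can be dropped when $\beta=1$. Substituting gives the following cases. The decimals are numerical evaluations of the formulas.

\begin{corollary}
For subadditive valuations:
\begin{enumerate}
\item With value maximizers and utility maximizers, with or without budgets, the PoA is
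\[
 \inf_{0<t<1}\frac{g(t)+t(1-t)^3}{2g(t)+(1+3t)(1-t)^3}\approx0.3247 .
\]
\item With budget-constrained utility maximizers, the PoA is
\[
 \inf_{0<t<1}\frac{g(t)+t(1-t)^2}{g(t)+(1+2t)(1-t)^2}\approx0.4253 .
\]
\item If $\slo=0$, the PoA equals $1/3$ if and only if $\shi\le\inf_{0<t<1}g(t)/(1-t)^3\approx0.918$.
\end{enumerate}
\end{corollary}

\paragraph{Roadmap.}
The second-smallest-price estimate in Theorem~\ref{thm:value} is too weak for bidders who care about payments. We first choose better ladders, item by item (Lemmas~\ref{lem:iron} and~\ref{lem:deviation}). We then choose the number of copies according to the bidder's sensitivity and the prices she faces, which yields one inequality valid for all bidders (Lemma~\ref{lem:bidder}). Summing it gives the guarantee. Finally we construct matching equilibria (Lemma~\ref{lem:hard}).

\subsection{A Local Analysis of Payments}

Fix an equilibrium, a bidder $i$ and a number $\delta$ as before. The right ladder consists of the vertices of the lower convex hull of the points $(F_j(x),xF_j(x))$.

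\begin{lemma}\label{lem:iron}
Each item $j$ has a ladder $(x_a)$ and numbers $0=\psi_0\le\psi_1\le\cdots$ such that, with $t_a=F_j(x_a)$ and $\Delta_a=\psi_{a+1}-\psi_a$,
\[
 x_at_a=\sum_{a'=1}^a\psi_{a'}(t_{a'}-t_{a'-1})
 \qquad\text{and}\qquad
 \sum_a\Delta_a\,g(t_a)\le r_j+\delta .
\]
Sums involving $\Delta_a$ range over the $a\ge0$ with $t_a<1$.
\end{lemma}
\begin{proof}
Write $F=F_j$ and start with $x_0=t_0=0$. Given $t_a<1$, let $x_{a+1}$ minimize the slope
\[
 \frac{xF(x)-x_at_a}{F(x)-t_a}
\]
over multiples $x$ of $\delta$ with $F(x)>t_a$. Let $\psi_{a+1}$ be the minimum. The slope is at least $x$, so a minimizer exists. Either the process reaches $t_a=1$, or $x_a\to\infty$ and $t_a\to1$. So we obtain a ladder, and the first claim follows by telescoping. Since $x_{a+2}$ was a candidate when $x_{a+1}$ was chosen, $\psi_{a+2}\ge\psi_{a+1}$.

The function $\varphi(q)=\sum_a\Delta_a(q-t_a)_+$ interpolates the points $(t_a,x_at_a)$ linearly. By minimality of the slopes, $\varphi(F(x))\le xF(x)$ for every multiple $x$ of $\delta$. For $q\in(0,1)$, let $x(q)$ be the least multiple of $\delta$ with $F(x(q))\ge q$. This is the quantile function of $\hat p_j$. As $\varphi(q)/q$ is nondecreasing, $x(q)\ge\varphi(q)/q$. Integrating and using~\eqref{eq:g},
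\[
 r_j+\delta\ge\bE[\hat p_j]\ge\int_0^1\frac{\varphi(q)}q\,\mathrm dq=\sum_a\Delta_a\,g(t_a).\qedhere
\]
\end{proof}

We also need a fractional number of copies. For real $\kappa=k+\alpha$, with $k\ge2$ an integer and $\alpha\in[0,1]$, define
\[
 f_\kappa(t)=(1-\alpha)(1-t)^k+\alpha(1-t)^{k+1}=(1-t)^k(1-\alpha t),
 \qquad
 \Gamma(\kappa)=\sup_{0\le t<1}\frac{f_\kappa(t)}{g(t)} .
\]
By~\eqref{eq:g}, $\Gamma(\kappa)\le2$ for all $\kappa\ge2$.

\begin{lemma}\label{lem:deviation}
For every bundle $S$ and real $\kappa\ge2$, bidder $i$ has a strategy with expected value at least $v_i(S)/\kappa$ and expected payment at most $\Gamma(\kappa)\,(r(S)+m\delta)/\kappa$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cover} with $k$ copies and the ladders of Lemma~\ref{lem:iron}. Fix $j\in S$ and condition on the copies other than $l$, so that $a=a_j^l$ is fixed. The expected payment of strategy $l$ on $j$ is
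\[
 x_at_a=\bE\big[\psi_{\rk_j^l}\one[\rk_j^l\le a]\big].
\]
Exactly one copy is awarded $j$, and it has the least rank. So the expected payments of the $k$ strategies on $j$ sum to
\[
 \bE\big[\psi_{\min_l\rk_j^l}\big]=\sum_a\Delta_a\Pr\big[\min_l\rk_j^l>a\big]=\sum_a\Delta_a(1-t_a)^k .
\]
Now let $\kappa=k+\alpha$. Play each of the $k$ strategies for $k$ copies with probability $(1-\alpha)/\kappa$, and each of the $k+1$ strategies for $k+1$ copies with probability $\alpha/\kappa$. These probabilities sum to $1$. The expected value is at least $v_i(S)/\kappa$. The expected payment on $j$ is $\frac1\kappa\sum_a\Delta_af_\kappa(t_a)\le\Gamma(\kappa)(r_j+\delta)/\kappa$.
\end{proof}

\subsection{Combining the Deviations}

We use two facts from the appendix. Lemma~\ref{lem:c} shows that $\shi\,\Gamma(\rho)\le c$. Lemma~\ref{lem:mono} shows that, for $c'\ge1$, $\kappa_0\ge2$ and $0\le s<\tau<1$,
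\begin{equation}\label{eq:mono}
 s\,\Gamma(\kappa_0)\le c'\quad\Longrightarrow\quad \tau\,\Gamma\Big(\kappa_0\frac{1-s}{1-\tau}\Big)\le c' .
\end{equation}

\begin{lemma}\label{lem:bidder}
Fix an equilibrium, a bidder $i$ with $\sigma_i\in[\slo,\shi]$, and a random bundle $S$. Then
\[
 \min\{\bE[v_i(S)],B_i\}\le\rho\min\{V_i,B_i\}-cP_i+c\,\bE[r(S)] .
\]
\end{lemma}
\begin{proof}
Drop the index $i$. Let $O$ be the left-hand side, and put $R=\bE[r(S)]+m\delta$. It suffices to prove the inequality with $R$ in place of $\bE[r(S)]$, and then let $\delta\to0$. If $V>B$, then $\rho B-cP\ge\beta B\ge O$ and we are done. So assume $V\le B$. Since $\rho V-cP\ge0$, we may also assume $O>cR$. With $\tau=cR/O\in(0,1)$, the goal becomes
\[
 \rho V-cP\ge(1-\tau)O=O-cR .
\]

Call $\kappa\ge2$ \emph{affordable} if $\tau\Gamma(\kappa)\le c$, that is, if $\Gamma(\kappa)R\le O$. Suppose the bidder samples $S$ and plays the strategy of Lemma~\ref{lem:deviation} for an affordable $\kappa$. Her value is at least $O/\kappa$. Her payment is at most $\Gamma(\kappa)R/\kappa\le O/\kappa\le B$. The deviation is therefore feasible, and $U=V-\sigma P$ satisfies
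\begin{equation}\label{eq:U}
 U\ge\frac{O-\sigma\Gamma(\kappa)R}\kappa\ge\frac{(1-\sigma)O}\kappa .
\end{equation}

\emph{Case 1: $\sigma\rho\ge c$.} Here $\rho V-cP\ge\rho U$. If $\tau\le\shi$, then $\kappa=\rho$ is affordable, and~\eqref{eq:U} gives $\rho U\ge O-\sigma\Gamma(\rho)R\ge O-cR$. If $\tau>\shi$, then $\kappa=\rho(1-\shi)/(1-\tau)$ is affordable by~\eqref{eq:mono}, and~\eqref{eq:U} gives $\rho U\ge\rho(1-\sigma)O/\kappa\ge(1-\tau)O$.

\emph{Case 2: $\sigma\rho<c$.} Here $\sigma<1$ and $2\sigma<c$, because $\rho>c$ and $\rho\ge2$. The ROI constraint gives
\begin{equation}\label{eq:case2}
 \rho V-cP=\frac{\beta U+(c-\sigma\rho)(V-P)}{1-\sigma}\ge\frac{\beta U}{1-\sigma}.
\end{equation}
If $\tau\le1/2$, then $\kappa=2$ is affordable. Since $\beta\ge2(1-\sigma)$, the right-hand side of~\eqref{eq:case2} is at least $2U\ge O-2\sigma R\ge O-cR$. If $\tau>1/2$, apply~\eqref{eq:mono} with $(c',\kappa_0,s)=(1,2,1/2)$. It shows that $\kappa=1/(1-\tau)$ is affordable. The right-hand side of~\eqref{eq:case2} is then at least $\beta O/\kappa\ge(1-\tau)O$.
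\end{proof}

Apply Lemma~\ref{lem:bidder} to the bundles $S_i$ of an optimal allocation and sum over $i$. The bundles are disjoint, so $\sum_i\bE[r(S_i)]\le\sum_iP_i$. The payment terms cancel, and we obtain
\begin{equation}\label{eq:guarantee}
 \OPT\le\rho\cdot\LW .
\end{equation}

\subsection{Matching Hard Instances}\label{sec:hard}

There are three bidders. Bidder $1$ has sensitivity $\shi$, and bidders $2$ and $3$ have sensitivity $\slo$. Bidder $2$ spends all of her liquid value on blocking bidder $1$. Bidder $3$ has negligible value and keeps bidder $2$ indifferent among her bids.

\paragraph{Blocks.}
Fix $N\ge2$. For $t\in[0,1)$ and $w>0$, a \emph{$(t,w)$-block} is a set of $N$ items with the following prescribed bids. Put $h=(1-t)w$, and let $Q$ and $Q'$ be independent and uniform on $(0,1)$.
\begin{itemize}
\item Bidder $1$ bids $0$.
\item Bidder $2$ bids $Y=w(1-t/Q)_+$ on every item.
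\item Bidder $3$ bids $Z=NhQ'/(N-1+Q')$ on one uniformly random item, and $0$ on the others.
\end{itemize}
We have $Y\in[0,h]$ and $\bE[Y]=wg(t)$. The CDF $F$ of $Y$ satisfies $(w-y)F(y)\le tw$ for all $y\ge0$, with equality on $[0,h]$. The bid $Z$ is atomless, and its CDF on $[0,h]$ is $H(z)=(N-1)z/(Nh-z)\le z/h$.

\begin{lemma}\label{lem:block}
Let one bidder bid arbitrarily on a block while the other two bid as prescribed.
\begin{enumerate}
\item[(a)] For bidder $2$, $\;Nh\Pr[\text{she wins the whole block}]-\bE[\text{payment}]\le0$.
\item[(b)] For bidder $3$, $\;w\Pr[\text{she wins some item}]-\bE[\text{payment}]\le tw$.
\item[(c)] If $t>0$ and bidder $1$ bids $y$ on an item, then $\bE\big[\one[\text{she wins it}]\,(w\one[Y>0]-y)\big]\le0$.
\end{enumerate}
The prescribed bids attain equality in (a) and (b).
\end{lemma}
\begin{proof}
It suffices to consider deterministic bids.

(a) With bids $y_1,\dots,y_N$, she wins the whole block with probability at most $\frac1N\sum_eH(y_e)$, with equality if the bids are equal. She pays $\frac1N\sum_ey_e(N-1+H(y_e))$ in expectation. The term $H(y)(Nh-y)-(N-1)y$ vanishes on $[0,h]$ and is negative for $y>h$.

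(b) Let $z$ be her largest bid. She can win an item only if $Y\le z$, and whenever she wins one she pays at least $z$. So the expression is at most $(w-z)_+F(z)\le tw$. A single bid $z\in(0,h)$ gives $(w-z)F(z)=tw$.

(c) If $y=0$, she wins only when $Y=0$. If $y>0$, ties have probability $0$. By independence, the expression is the probability of outbidding bidder $3$ times $w(F(y)-t)-yF(y)$, which is at most $0$.
\end{proof}

\begin{lemma}\label{lem:hard}
There are mixed Nash equilibria of three-bidder instances, as described in Theorem~\ref{thm:main}, with $\OPT/\LW$ arbitrarily close to $\rho$.
\end{lemma}
\begin{proof}
If $\slo<1/2$, choose $\omega\in(\slo,1/2)$ and put $\beta'=2-2\omega$. Otherwise put $\omega=\slo$ and $\beta'=1$. Fix a rational $t\in[0,1)$ and a number $w_0>0$, both specified below, and let $R=w_0g(t)$. Let $D\to\infty$ through integers for which $d=tD$ is an integer, and set $N=D^2$.

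\emph{Items and bids.}
For each permutation $\pi$ of $[D]$ and each $e\in[D]$ there is a \emph{main block} $(\pi,e)$. These blocks contain $m_0=D!\,DN$ items in total, and each is a $(t,w)$-block with $w=w_0/m_0$. For each $e\in[D]$ there is also a \emph{side block} $e$, which is a $(1-1/D,\,R/(\omega N))$-block. Two more items $z_1,z_3$ receive bid $0$ from everyone. Only bidder $1$ may value $z_1$, and only bidder $3$ values $z_3$.

Bidder $2$ draws $\ell\in[D]$ and $\xi\in(0,1)$ uniformly and independently. In main block $(\pi,e)$ she uses $Q=(\pi(\ell)-\xi)/D$. In side block $e$ she uses $Q=(e'-\xi)/D$, where $e'\in[D]$ and $e'\equiv e+\ell\pmod D$. Bidder $3$ independently draws a uniform $\zeta\in(0,1)$. In main block $(\pi,e)$ and in side block $e$ she takes $Q'$ to be the fractional part of $\zeta+e/D$. Every block thus has the prescribed marginal bids.

Bidder $2$ bids a positive amount on main block $(\pi,e)$ exactly when $\pi(\ell)>d$, and she does so on exactly one side block. Her expected payment is between $(1-1/N)R$ and $R$ on the main blocks, and at most $R/(\omega D)$ on the side blocks. Her total expected payment $P$ therefore tends to $R$.

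\emph{Bidder 3.}
Let $\eta=w_0/N+DR/(\omega N)$ be the sum of the second parameters of all blocks, so that $\eta\to0$. Her valuation is a sum of the following terms: $\eta$ for winning $z_3$, and $\slo w'$ for each $(t',w')$-block in which she wins some item. It is subadditive. She wins $z_3$ and pays at most $\eta$, so her strategy is feasible. By Lemma~\ref{lem:block}(b) it maximizes $V_3-\slo P_3$ over all strategies. Her value is at most $2\eta$.

\emph{Bidder 2.}
Give a block with maximum bid $h$ the weight $\omega Nh$. Each side block then has weight $R/D$. Let $W(T)$ be the total weight of the blocks contained in $T$. We claim that the bundle $T_2$ won by bidder $2$ satisfies, almost surely,
\begin{equation}\label{eq:cap}
 W(T_2)\le\omega R+(2\omega w_0+R)/D .
\end{equation}
The side blocks contribute at most $R/D$. For a fixed $\pi$, the $D$ main blocks $(\pi,e)$ share one bid $Y$, and their values of $Q'$ are spaced $1/D$ apart. She wins such a block entirely only if $Q'\le H(Y)\le Y/h$. So she wins at most $DY/h+1$ of them, of total weight at most $\omega N(DY+h)$. Next, $Y\in[0,h]$ is nondecreasing in $Q$, and $\pi(\ell)$ takes each value equally often as $\pi$ varies. The average of $Y$ over $\pi$ is thus at most $wg(t)+h/D$. Summing over $\pi$ proves~\eqref{eq:cap}.

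If $\slo<1/2$, set $u=(1-\omega)P$ and $B_2=\infty$. Otherwise set $u=2R$ and $B_2=P$. Define
\[
 v_2(T)=u+\min\{u,W(T)\}\quad\text{if $T$ meets some block},\qquad v_2(T)=0\quad\text{otherwise}.
\]
This valuation is monotone. It is subadditive because all its positive values lie in $[u,2u]$.

Bidder $2$ always wins some item of a side block. For large $D$,~\eqref{eq:cap} gives $W(T_2)\le u$ almost surely. By Lemma~\ref{lem:block}(a), $V_2=u+\omega P$, and every deviation has $V'-\omega P'\le u$. If $\slo\ge1/2$, then $\omega=\slo$ and $V_2\ge P=B_2$, so her strategy is feasible and optimal. If $\slo<1/2$, then $V_2=P$, and every deviation with $P'\le V'$ has
\[
 V'-\slo P'=\frac{1-\slo}{1-\omega}(V'-\omega P')-\frac{\omega-\slo}{1-\omega}(V'-P')\le(1-\slo)P=V_2-\slo P .
\]
In both cases she best responds, and her liquid value is $P\to R$. Receiving all side blocks instead would give her liquid value $\min\{u+\min\{u,R\},B_2\}$, which tends to $\beta'R$.

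\emph{Bidder 1, first choice.}
Take $t=0$ and $w_0=1$, so that $R=1$ and $Y=w$ on every main item. Let $v_1$ be additive, with value $(1-1/D)w$ on each main item. Every main item costs her more than it is worth. So every feasible strategy has value $0$, and bidding $0$ is optimal. Allocating the main blocks to bidder $1$ and the side blocks to bidder $2$ shows that $\liminf\OPT/\LW\ge\beta'+1$.

\emph{Bidder 1, second choice.}
Suppose $\shi>0$. Take $k\in\{2,3\}$ and any rational $t\in(0,1)$. Put $M=1/(t(1-t)^k)$ and $w_0=M/\shi$. Say that $K\subseteq[D]$ \emph{covers} the items of main block $(\pi,e)$ if $\pi(\ell')\le d$ for some $\ell'\in K$. If $T$ contains $z_1$ or a main item, define
\[
 v_1(T)=\min_{\emptyset\ne K\subseteq[D]}\Big(|K|+\shi w\cdot\#\{\text{main items of $T$ not covered by $K$}\}\Big).
\]
Otherwise let $v_1(T)=0$. This valuation is monotone, and taking unions of the sets $K$ shows that it is subadditive.

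The set $K=\{\ell\}$ covers exactly the main items with $Y=0$. So, whatever bundle $T$ she wins,
\[
 v_1(T)\le1+\shi w\cdot\#\{\text{main items of $T$ with }Y>0\}.
\]
By Lemma~\ref{lem:block}(c), every deviation has $V'-\shi P'\le1$. Bidding $0$ wins $z_1$ and gives value exactly $1$ at no cost, so it is optimal.

A set $K$ of size $a$ leaves uncovered a fraction $\binom{D-d}a/\binom Da$ of the main items. For fixed $a$ this tends to $(1-t)^a$, and only boundedly many $a$ can attain the minimum. Her value for all main items therefore tends to
\[
 \min_{a\ge1}\big(a+M(1-t)^a\big)=k+1/t .
\]
Indeed, the increment from $a$ to $a+1$ is $1-(1-t)^{a-k}$, which changes sign at $a=k$. Since $R=g(t)/(\shi\,t(1-t)^k)$, we get
\[
 \liminf\frac{\OPT}{\LW}\ge\frac{k+1/t+\beta'R}{1+R}
 =\beta'+\frac{\shi\,(1+(k-\beta')t)(1-t)^k}{g(t)+\shi\,t(1-t)^k}.
\]
If $\slo<1/2$, let $\omega\downarrow\slo$, so that $\beta'\to\beta$. Taking the better of the two choices, and optimizing over $k$ and $t$, gives $\beta+\max\{1,c_2,c_3\}=\rho$.
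\end{proof}

Together,~\eqref{eq:guarantee} and Lemma~\ref{lem:hard} prove Theorem~\ref{thm:main}. Tie-breaking matters in Lemma~\ref{lem:hard} only on $z_1$ and $z_3$. When $\slo=1$, bidder $3$ is feasible without $z_3$, so that item can be deleted. A fixed priority for bidder $1$ then suffices.

\section{Efficiency under Incomplete Information}

Advertisers rarely know each other's values or constraints. We now show that this causes no further loss.

\paragraph{Setup.}
Bidder $i$ privately learns a type $\theta_i$, which determines $\sigma_i$ and $B_i$, and a valuation $v_i$. The pairs $(\theta_i,v_i)$ have finite support and are independent across bidders. The expectations in her objective and constraints are conditional on $\theta_i$. This covers interim constraints, where $\theta_i$ determines $v_i$, and ex-ante constraints, where $\theta_i$ is constant.

An equilibrium is a joint distribution of types, valuations and bids with two properties. First, for each $i$, the other bids are independent of $(\theta_i,v_i)$. Second, every type is feasible and has no better feasible deviation, where a deviation may depend on $(\theta_i,v_i)$ and private randomness. Bayes--Nash equilibria are included. The liquid welfare is $\sum_i\bE[\min\{V_i(\theta_i),B_i\}]$. The benchmark is the largest such sum over randomized allocation rules that see all types and valuations.

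Recall that $v$ is XOS if each bundle $S$ has weights $a_j\ge0$ with $\sum_{j\in S}a_j=v(S)$ and $\sum_{j\in T}a_j\le v(T)$ for all $T\subseteq S$.

\begin{theorem}\label{thm:bayes}
Under incomplete information, with arbitrary budgets:
\begin{enumerate}
\item For subadditive valuations and sensitivities in $[\slo,\shi]$, the PoA is $1/\rho$.
\item For XOS valuations and sensitivities in $[0,1]$, the PoA is $\min_{t\in[0,1]}\frac{1+t\ln t}{2-t+t\ln t}\approx0.457$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $(S_i)_i$ be an optimal allocation rule, and let $r_j$ be the unconditional expected highest bid on $j$. Fix a bidder $i$ and a type $\theta_i$. After seeing $v_i$, she can sample a bundle from the conditional law of $S_i$ given $(\theta_i,v_i)$. The prices she faces have the same law for all $(\theta_i,v_i)$, so Lemma~\ref{lem:deviation} applies to the sampled bundle. The proof of Lemma~\ref{lem:bidder} now gives
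\begin{equation}\label{eq:bayes}
 \min\{\bE[v_i(S_i)\mid\theta_i],B_i\}\le\rho\min\{V_i(\theta_i),B_i\}-cP_i(\theta_i)+c\,\bE[r(S_i)\mid\theta_i].
\end{equation}
Average over $\theta_i$ and sum over $i$. The payment terms cancel as before. Lemma~\ref{lem:hard} gives tightness.

(2) Let $z_*\in(0,1)$ solve $-\ln z=2-z$. We prove~\eqref{eq:bayes} with new constants $c=1/(1-z_*)$, $\beta=1$ and $\rho=1+c$. Use the notation $O,R,U$ of Lemma~\ref{lem:bidder}, conditional on $\theta_i$. As there, we may assume $V\le B$ and $O>cR$.

For $z\in(0,1)$ put $\kappa_z=-\ln z/(1-z)>1$. On each item of the sampled bundle, mix two consecutive bids of the ladder in Lemma~\ref{lem:iron} so as to exceed the price with probability $1/\kappa_z$. By the XOS property, the expected value is at least $O/\kappa_z$. The expected payment on an item is $\varphi(1/\kappa_z)=\frac1{\kappa_z}\sum_a\Delta_a(1-\kappa_zt_a)_+$. The tangent to the convex function $g$ at $z$ gives $g(t)\ge(1-z)(1-\kappa_zt)$. So the total expected payment is at most $R/((1-z)\kappa_z)$. Whenever $R\le(1-z)O$, the deviation is feasible and
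\[
 U\ge\frac1{\kappa_z}\Big(O-\frac{\sigma R}{1-z}\Big).
\]
If $\sigma\rho\ge c$, take $z=z_*$. Then $\kappa_z=\rho$, and $\rho V-cP\ge\rho U\ge O-cR$. If $\sigma\rho<c$, take $z=1-R/O$. Since $g(z)\ge0$, we have $1/\kappa_z\ge z$. Then~\eqref{eq:case2} gives $\rho V-cP\ge U/(1-\sigma)\ge zO\ge O-cR$.

Thus the PoA is at least $1/\rho=(1-z_*)/(2-z_*)$, which is the value of $\frac{1+t\ln t}{2-t+t\ln t}$ at $t=z_*$. Deng et al.~\cite{DMMZZ} give an additive complete-information instance whose PoA is at most the minimum of this expression over $t\in[0,1]$. The two bounds therefore coincide.
\end{proof}

\appendix

\section{Analysis of the Ratio \texorpdfstring{$\Gamma$}{Gamma}}

\begin{lemma}\label{lem:c}
We have $1\le c\le2$ and $\shi\,\Gamma(\rho)\le c$. Moreover, $c=\max\{1,c_3\}$ if $\beta=2$, and $c=\max\{1,c_2\}$ if $\beta=1$.
\end{lemma}
\begin{proof}
For $k\in\{2,3\}$ we have $k-\beta\le2$, and $\shi(1-t)^k\le2g(t)$ by~\eqref{eq:g}. Hence $c_k\le2$, and $\rho\in[2,4]$. Clearing denominators shows that a number $c'$ satisfies $c'\ge c_k$ if and only if
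\begin{equation}\label{eq:ck}
 \shi\,(1-t)^k\big(1-(\beta+c'-k)t\big)\le c'g(t)\qquad\text{for all }t\in(0,1).
\end{equation}
If $k\le\beta+c'\le k+1$, the left-hand side is $\shi f_{\beta+c'}(t)$. Taking $c'=c$ gives $\shi\,\Gamma(\rho)\le c$.

The function $\kappa\mapsto f_\kappa(t)$ is convex and piecewise linear, so it dominates the extension of each of its pieces. Thus~\eqref{eq:ck} for a $k$ with $k\le\beta+c'\le k+1$ implies~\eqref{eq:ck} for the other $k$. Apply this to $c'=\max\{1,c_3\}$ when $\beta=2$, and to $c'=\max\{1,c_2\}$ when $\beta=1$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $c'\ge1$, $\kappa_0\ge2$ and $0\le s<\tau<1$, and put $\kappa_1=\kappa_0(1-s)/(1-\tau)$. If $s\,\Gamma(\kappa_0)\le c'$, then $\tau\,\Gamma(\kappa_1)\le c'$.
\end{lemma}
\begin{proof}
Fix $T\in[1/2,1)$, and consider the continuous function
\[
 \Phi(\kappa,t)=\kappa\Big(1-\frac{c'g(t)}{f_\kappa(t)}\Big)\qquad\text{on }[\kappa_0,\kappa_1]\times[0,T].
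\]
It suffices to show $\Phi\le\kappa_0(1-s)$. Indeed, at $\kappa=\kappa_1$ this says $\tau f_{\kappa_1}(t)\le c'g(t)$, and $T$ is arbitrary. The bound holds when $\kappa=\kappa_0$ by hypothesis, and when $t=0$ because $\Phi(\kappa,0)\le0$. So it is enough to rule out a maximizer $(\kappa,t)$ with $\kappa>\kappa_0$ and $t>0$.

At such a point write $\kappa=k+\alpha$ with $\alpha\in(0,1]$, and put $y=1-t$. We first show that
\begin{equation}\label{eq:foc}
 g(t)(1+\kappa t)\ge y^2>f_\kappa(t).
\end{equation}
The second inequality holds because $\kappa>2$ and $t>0$. If $t\ge1/2$, the first follows from $1+\kappa t\ge2$ and~\eqref{eq:g}. If $t<1/2$, then $\partial_t\Phi=0$. Since $g'(t)=\ln t$, this means
\[
 \frac{-\ln t}{g(t)}=\frac ky+\frac\alpha{1-\alpha t}\le\frac\kappa y .
\]
Hence $g(t)=y+t\ln t\ge y-\kappa t\,g(t)/y$. So $g(t)(y+\kappa t)\ge y^2$, which proves~\eqref{eq:foc}.

The left derivative of $f_\kappa(t)$ in $\kappa$ is $-ty^k\le-tf_\kappa(t)$. The left derivative of $\Phi$ in $\kappa$ is therefore at most
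\[
 1-\frac{c'g(t)(1+\kappa t)}{f_\kappa(t)},
\]
which is negative by~\eqref{eq:foc}. Decreasing $\kappa$ slightly would increase $\Phi$, a contradiction.
\end{proof}

\end{document}
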